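\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=1pt}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\mathrm D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dev}{dev}
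\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inc}{inc}

\title{Trace-free generalized Korn inequalities for incompatible tensor fields:\\
the limiting case and the optimal class of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a John domain and $1\le q\le\infty$. Without any boundary condition we prove
\[
\inf_{T\in K}\norm{P-T}_{L^{3/2,q}(\Omega)}\le c\,\big(\norm{\dev\sym P}_{L^{3/2,q}(\Omega)}+|\dev\Curl P|(\Omega)\big),
\]
where $K$ is the eight-dimensional kernel of the right-hand side. This is the limiting case of the trace-free Korn inequality of Lewintan and Neff, up to the optimal Lorentz exponent $q=1$. We also show that their inequality holds for all $1<p<\infty$ on a bounded domain if and only if the domain is John. No separation property is assumed. Both results follow from a theorem for general part maps and general incompatibility operators in all dimensions, which applies for instance to $\dev\sym\Curl$. The main tool is a strong Bourgain--Brezis estimate in Lorentz spaces for arbitrary cocancelling operators, for which we give a short real-variable proof.
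\end{abstract}

\noindent\textbf{AMS 2020 subject classification:} Primary: 35A23; Secondary: 42B25, 46E35, 35Q74.

\smallskip
\noindent\textbf{Keywords:} trace-free Korn inequality, incompatibility, dislocation density, Korn--Maxwell--Sobolev inequality, Bourgain--Brezis estimate, Lorentz space, John domain, $\C$-ellipticity.

\section{Introduction}
Korn's inequality bounds a gradient, up to a constant skew-symmetric matrix, by its symmetric part. In gradient plasticity and micromorphic elasticity the unknown is a tensor field $P$ which need not be a gradient, and an estimate of this kind must also involve the dislocation density $\Curl P$, see \cite{NPW}. It is enough to control the trace-free parts of the two quantities. After the $L^2$-result with boundary conditions in \cite{BNPS}, Lewintan and Neff \cite[Thm.~1.1]{LN} proved that
\begin{equation}\label{eq:LN}
\inf_{T\in K_{dS,dC}}\norm{P-T}_{L^p(\Omega)}\le c\,\big(\norm{\dev\sym P}_{L^p(\Omega)}+\norm{\dev\Curl P}_{W^{-1,p}(\Omega)}\big)
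\end{equation}
for all $P\in L^p(\Omega,\R^{3\times3})$, if $\Omega\subset\R^3$ is a bounded Lipschitz domain and $1<p<\infty$. The kernel $K_{dS,dC}$ of the right-hand side consists of the fields
\[
\Anti(\widetilde Ax+\beta x+b)+(\langle\axl\widetilde A,x\rangle+\gamma)\,\id,\qquad \widetilde A\in\so(3),\ b\in\R^3,\ \beta,\gamma\in\R .
\]
Lewintan, M\"uller and Neff \cite{LMN} obtained the analogue for the pair $(\sym,\dev\sym\Curl)$. Gmeineder, Lewintan and Neff \cite{GLN2} then considered a general part map $\A$ in place of $\dev\sym$ and a general operator $\B$ in place of $\dev\Curl$. They showed that, on Lipschitz domains and for superlinear growth, the sharp condition is that $\B$ be $\C$-elliptic on $\ker\A$.

These results leave two questions. The first concerns the \emph{limiting case}. By Sobolev's embedding, \eqref{eq:LN} estimates $P$ in $L^{3r/(3-r)}$ if $\dev\Curl P\in L^r$ and $1<r<3$. The embedding fails for $r=1$, which is the natural exponent for line dislocations. For the full $\Curl$ the limiting inequality is known \cite{GLP,CG,GS,GLN1}. For general pairs $(\A,\B)$ it is due to Gmeineder, Lewintan and Van Schaftingen \cite{GLVS}, who treat fields with globally vanishing traces and Lebesgue norms. Their proof rests on the strong Bourgain--Brezis estimate \cite{BB}, \cite[Thm.~9.2]{VS}. As that estimate was not available in other scales, their fractional results require $\B$ to be cancelling on the whole space, which excludes $\dev\sym\Curl$.

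The second question concerns the \emph{domain}, and is raised in \cite[Sec.~3.1]{LN1} and \cite[Sec.~1.2]{GLN2}. John domains support the divergence equation and Korn's inequalities for compatible fields \cite{ADM,DRS,DG}. The converse statements in \cite{ADM,JKK,JK} assume in addition a separation property.

We address both questions. In three dimensions our results read as follows.

\begin{theorem}\label{thm:domains}
For a bounded domain $\Omega\subset\R^3$ the following are equivalent:
\begin{enumerate}
\item $\Omega$ is a John domain;
\item \eqref{eq:LN} holds for every $1<p<\infty$;
\item \eqref{eq:LN} holds for some $1<p<\frac32$.
\end{enumerate}
The bound $\frac32$ is sharp: there is a domain which is not John and supports \eqref{eq:LN} for all $p\ge\frac32$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $\Omega\subset\R^3$ be a John domain and $1\le q\le\infty$. There is $c=c(q,\Omega)$ such that every $P\in\mathscr D'(\Omega,\R^{3\times3})$ satisfies
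\begin{align}
\inf_{T\in K_{dS,dC}}\norm{P-T}_{L^{3/2,q}(\Omega)}&\le c\,\big(\norm{\dev\sym P}_{L^{3/2,q}(\Omega)}+|\dev\Curl P|(\Omega)\big),\label{eq:lim1}\\
\inf_{T\in K_{S,dSC}}\norm{P-T}_{L^{3/2,q}(\Omega)}&\le c\,\big(\norm{\sym P}_{L^{3/2,q}(\Omega)}+|\dev\sym\Curl P|(\Omega)\big),\label{eq:lim2}
\end{align}
where $K_{S,dSC}=\{\Anti(a):\dev\sym\D a=0\}$.
\end{theorem}

To our knowledge these inequalities are new even for a ball and $q=\frac32$. They imply first type inequalities with a tangential condition on only a part of the boundary (Corollary~\ref{cor:bc}). For $P=f\,\id$, \eqref{eq:lim1} contains the Sobolev inequality for $W^{1,1}$, whose smallest rearrangement-invariant target is $L^{3/2,1}$. In this sense the case $q=1$ is optimal.

Theorems \ref{thm:domains} and \ref{thm:limit} are derived from one inequality for general pairs $(\A,\B)$ in $\R^n$, in which $\B P$ is split into a measure and a distribution of negative order. For non-injective $\A$, the form of this inequality that estimates $P$ itself holds \emph{if and only if} $\Omega$ is John and $\B$ is $\C$-elliptic on $\ker\A$ (Theorems \ref{thm:main} and \ref{thm:nec}).

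The analytic core is a local form of the estimate
\begin{equation}\label{eq:BB}
\norm{I_\alpha f}_{L^{\frac n{n-\alpha},q}(\R^n)}\le c\,\Big(\norm f_{L^1(\R^n)}+\norm{I_{\alpha+\ell}\LL f}_{L^{\frac n{n-\alpha},q}(\R^n)}\Big),\qquad 0<\alpha<n,\quad 1\le q\le\infty,
\end{equation}
where $I_\alpha=(-\Delta)^{-\alpha/2}$ and $\LL$ is any cocancelling operator of order $\ell$. For $\alpha=1$ and $q=\frac n{n-1}$ this is the strong Bourgain--Brezis estimate. Under the exact constraint $\LL f=0$ it is Stolyarov's theorem \cite{Sto}, see also \cite{HS,Sto2}. For Hodge systems, strong estimates in other critical Sobolev, Besov and Triebel--Lizorkin spaces are the subject of \cite{BRWY} and of the recent preprints \cite{Ars1,Ars2,DDSWY}. We have not found \eqref{eq:BB} in the literature for general $\LL$, or with $q=1$; cf.\ the questions in \cite[Sec.~9]{VS} and \cite[Sec.~3.2]{GLVS}.

Several ideas in the proofs are borrowed. Exploiting the growth of the $L^1$-norms of successive averages goes back to \cite{Jan,ASW,Sto}. The polynomial test functions of Lemma \ref{lem:conc} are those of \cite{VS}. The splitting along $\ker\A$ and the use of the annihilator of $\B|_{\ker\A}$ come from \cite{GLN2,GLVS}, and the chain argument on John domains is standard \cite{DRS,DG}. What we add is a quantitative non-concentration estimate which tolerates $\LL f\neq0$, a weighted summation over scales, and a volume growth argument which replaces the separation property.

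Section 2 contains the algebraic facts and the proof of \eqref{eq:BB}. The Korn inequalities and their converses are proved in Section 3.

\section{Notations and preliminaries}
Throughout, $n\ge2$ and $B_r=B(0,r)$. A domain $\Omega\subset\R^n$ is a non-empty connected open set, and $d(x)=\dist(x,\R^n\setminus\Omega)$. A bounded domain is \emph{John} if there are $x_0\in\Omega$ and $J\ge1$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma$, parametrized by arc length, with $\gamma(0)=x$ and $d(\gamma(\tau))\ge\tau/J$ for all $\tau$. We write $|\mu|(\Omega)$ for the total variation of $\mu$. A norm of a distribution is $+\infty$ if the distribution does not belong to the space in question. The constant $c$ may change from line to line.

Let $M$ be the uncentered maximal operator over cubes and $M_th=(M|h|^t)^{1/t}$. For $1<p<\infty$ and $1\le q\le\infty$ we use the following standard properties of Lorentz spaces \cite{BS}. The norm $\norm f_{L^{p,q}}$ is equivalent to the supremum of $\int|f|h$ over $h\ge0$ with $\norm h_{L^{p',q'}}\le1$. A linear operator which is bounded on all $L^r$, $1<r<\infty$, is bounded on $L^{p,q}$, and so is $M_t$ for $1\le t<p$. Finally, for $0<\alpha<n$ and $1\le t<n/\alpha$,
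\begin{equation}\label{eq:morrey}
[h]_t:=\sup_{Q\text{ cube}}|Q|^{\alpha/n}\Big(\fint_Q|h|^t\Big)^{1/t}\le c\,\norm h_{L^{n/\alpha,q}} .
\end{equation}

Let $V,\widetilde V,W$ be Euclidean spaces, $\A:V\to\widetilde V$ a linear map and $V_0=\ker\A$. Let $\B=\sum_{|\beta|=k}B_\beta\partial^\beta$, $k\ge1$, be an operator from $V$ to $W$ with constant coefficients and symbol $\B[\xi]=\sum\xi^\beta B_\beta$. As in \cite{GLN2,GLVS}, $\B$ is called
\begin{itemize}[itemsep=0pt]
\item \emph{reduced elliptic} if $\B[\xi]$ is injective on $V_0$ for all $\xi\in\R^n\setminus\{0\}$,
\item \emph{reduced $\C$-elliptic} if $\B[\xi]$ is injective on $V_0+\mathrm iV_0$ for all $\xi\in\C^n\setminus\{0\}$,
\item \emph{reduced cancelling} if $\bigcap_{\xi\in\R^n\setminus\{0\}}\B[\xi]V_0=\{0\}$.
\end{itemize}
We denote by $K_{\A,\B}$ the space of $V_0$-valued polynomials $T$ with $\B T=0$. A homogeneous operator $\LL=\sum_{|\beta|=\ell}L_\beta\partial^\beta$ on $W$-valued maps is \emph{cocancelling} if $\bigcap_{\xi\in\R^n\setminus\{0\}}\ker\LL[\xi]=\{0\}$.

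In three dimensions, $\dev X=X-\frac13\tr(X)\,\id$, $\Anti(a)b=a\times b$, and $\axl$ is the inverse of $\Anti:\R^3\to\so(3)$. The row-wise $\Curl$ has the symbol $X\mapsto-X\Anti(\xi)$.

\begin{observation}\label{obs:3d}
The pairs $(\dev\sym,\dev\Curl)$ and $(\sym,\dev\sym\Curl)$ are reduced $\C$-elliptic.
\end{observation}
\begin{proof}
Let $X=\Anti(a)+\zeta\,\id$ with $a\in\C^3$, $\zeta\in\C$, and let $\xi\in\C^3\setminus\{0\}$. Then
\[
X\Anti(\xi)=\xi\otimes a-(a\cdot\xi)\,\id+\zeta\Anti(\xi).
\]
If the trace-free symmetric part vanishes, then $\sym(\xi\otimes a)$ is a multiple of $\id$. Having rank at most two, it is zero, and so $a=0$. This settles the second pair, for which $\zeta=0$. For the first pair we have in addition $\zeta\Anti(\xi)=0$, hence $\zeta=0$.
\end{proof}

The corresponding spaces $K_{\A,\B}$ are $K_{dS,dC}$, by \cite[Thm.~1.1]{LN}, and $K_{S,dSC}$, since $\dev\sym\Curl\Anti(a)=-\dev\sym\D a$. The next lemma collects known facts \cite{Smith,VS,GR}.

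\begin{lemma}\label{lem:alg}
Let $V_0\ne\{0\}$.
\begin{enumerate}
\item If $\B$ is reduced $\C$-elliptic, there are $m>k$ and homogeneous operators $\mathbb S_\beta$ of order $m-k$ with $\partial^\beta u=\mathbb S_\beta\B u$ for all $|\beta|=m$ and all $V_0$-valued distributions $u$. Moreover, $\B$ is reduced cancelling.
\item If $\B$ is reduced elliptic and reduced cancelling, there is a cocancelling $\LL$ with $\LL\B u=0$ for all $V_0$-valued $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We restrict $\B[\xi]$ to $V_0$.

(a) The maximal minors of $\B[\xi]$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all $\xi^\beta$ with $|\beta|=m$, if $m$ is large. By Cramer's rule, each minor times $\id_{V_0}$ is a polynomial left multiple of $\B[\xi]$. Taking real homogeneous parts gives $\xi^\beta\id_{V_0}=\mathbb S_\beta[\xi]\B[\xi]$.

Suppose that $w=\B[\xi]v(\xi)$ with $v(\xi)\in V_0$ for all real $\xi\ne0$. Then $\xi_i^mv(\xi)=p_i(\xi)$, $i=1,2$, are polynomials of degree at most $m-k$. Since $\xi_2^mp_1=\xi_1^mp_2$, the monomial $\xi_1^m$ divides $p_1$. Thus $p_1=0$ and $w=0$.

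(b) With $\mathbb G=\B[\xi]^*\B[\xi]$, the symbol $\LL[\xi]=\det(\mathbb G)\,\id_W-\B[\xi]\adj(\mathbb G)\B[\xi]^*$ is a homogeneous polynomial. Its kernel is $\B[\xi]V_0$ for $\xi\neq0$.
\end{proof}

For the rest of this section $\LL$ is cancelling in the dual sense above, that is, cocancelling, of order $\ell$, and $0<\alpha<n$. We first show that a field which points almost in one direction and almost satisfies $\LL f=0$ cannot concentrate.

\begin{lemma}\label{lem:conc}
There is $c=c(\LL)$ such that, for all smooth $f:\R^n\to W$, unit vectors $e\in W$, integers $N\ge1$ and balls $B=B(y,r/2)$,
\[
\int_{B(y,4^{-N}r)}|f|\le\int_B\big(|f|-\langle e,f\rangle\big)+\frac cN\int_B|f|+c\,r^\ell\int_B|\LL f| .
\]
\end{lemma}
\begin{proof}
Let $y=0$. Cocancellation gives $\bigcap_\beta\ker L_\beta=\{0\}$, so there are linear maps $C_\beta$ with $\sum_\beta L_\beta^*C_\beta=\id_W$. The homogeneous polynomial $\Pi(x)=(-1)^\ell\sum_\beta x^\beta C_\beta e/\beta!$ satisfies $\LL^*\Pi=e$, where $\LL^*$ is the formal adjoint. Fix $\chi_0\in C_c^\infty(B_1,[0,1])$ with $\chi_0=1$ on $B_{1/2}$, and put
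\[
\chi(x)=\frac1N\sum_{i=1}^N\chi_0(2^ix/r).
\]
Then $\chi\in C_c^\infty(B,[0,1])$ and $\chi=1$ on $B_{4^{-N}r}$. The derivatives of the summands live on disjoint annuli, so $|x|^s|\D^s\chi|\le c/N$ for $1\le s\le\ell$. Since $|\D^{\ell-s}\Pi|\le c|x|^s$, Leibniz' rule yields $|\LL^*(\chi\Pi)-\chi e|\le c/N$. Therefore
\[
\int\chi|f|=\int\chi\big(|f|-\langle e,f\rangle\big)+\int\langle\chi e,f\rangle\le\int_B\big(|f|-\langle e,f\rangle\big)+\frac cN\int_B|f|+\int\langle\chi\Pi,\LL f\rangle ,
\]
and $|\chi\Pi|\le c\,r^\ell$.
\end{proof}

Put $r_j=4^{-j}$ for $j\in\Z$, and $\vartheta_j=r_j^{-n}\vartheta(\cdot/r_j)$ for a kernel $\vartheta$. Let $\psi=|B_1|^{-1}1_{B_1}$ and
\[
\phi=\psi_0*\psi_1*\psi_2*\cdots .
\]
The Fourier transform of $\phi$ decays faster than any power. So $\phi$ is a smooth probability density supported in $\overline B_{4/3}$, and $\phi_j=\psi_j*\phi_{j+1}$. Let $(\cD_j)_{j\in\Z}$ be nested grids of half-open cubes, those of $\cD_j$ having diameter $r_j/8$. For $Q\in\cD_j$ we write $j_Q=j$ and $r_Q=r_j$, and $x_Q$ is the center of $Q$.

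The following local estimate does for measures what the Ne\v cas estimate does in \cite{LN}.

\begin{proposition}\label{prop:core}
There are $t\in(1,n/\alpha)$ and $c$, depending only on $\LL$ and $\alpha$, with the following property. Let $\mu$ be a finite $W$-valued measure on $\R^n$, let $\Sigma$ be a finite union of cubes of $\cD_{j_0}$, and let $H\ge0$ be a measurable function with
\[
r_j^{\alpha+\ell}\,|\phi_j*\LL\mu|\le H\quad\text{on }\{\dist(\cdot,\Sigma)\le r_{j_0}\}\quad\text{for all }j\ge j_0 .
\]
Then, for every measurable $h\ge0$,
\begin{equation}\label{eq:core}
\int_\Sigma\sum_{j\ge j_0}r_j^\alpha\,|\phi_j*\mu|\,h\le c\,\Big(|\mu|(\R^n)\,[h]_t+\int_\Sigma MH\cdot M_th\Big).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $h$ is bounded and that the sum stops at some $j_1$. Write $f_j=\phi_j*\mu$, and let $N\ge1$ be an integer to be chosen in Step 3.

\emph{Step 1: the defects.} For $j\in\Z$ put $i=j+N+1$ and $\Psi=\psi_j*\cdots*\psi_{i-1}$, so that $f_j=\Psi*f_i$. Define
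\[
\delta_j=\Psi*|f_i|-|f_j|\ge0 .
\]
We have $\int\delta_j=\norm{f_{j+N+1}}_{L^1}-\norm{f_j}_{L^1}$, and $\norm{f_j}_{L^1}$ is non-decreasing in $j$ and at most $|\mu|(\R^n)$. Hence
\begin{equation}\label{eq:tele}
\sum_{j}\int_{\R^n}\delta_j\le(N+1)\,|\mu|(\R^n).
\end{equation}
The function $\Psi$ is the convolution of $\psi_j$ with a probability density supported in $\overline B_{r_j/3}$. Thus $\Psi=|B_{r_j}|^{-1}$ on $B_{2r_j/3}$, whatever the value of $N$. Given $x$, choose a unit vector $e$ with $\langle e,f_j(x)\rangle=|f_j(x)|$. Then $\delta_j(x)=\Psi*(|f_i|-\langle e,f_i\rangle)(x)$, and therefore
\begin{equation}\label{eq:flat}
\int_{B(x,2r_j/3)}\big(|f_i|-\langle e,f_i\rangle\big)\le|B_{r_j}|\,\delta_j(x),\qquad
\int_{B(x,2r_j/3)}|f_i|\le|B_{r_j}|\big(|f_j(x)|+\delta_j(x)\big).
\end{equation}

\emph{Step 2: passing from one scale to another.} Let $\mathcal Q$ be the family of cubes $Q\subset\Sigma$ with $Q\in\cD_j$ for some $j_0\le j\le j_1$. For such a cube set
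\[
a_Q=r_j^\alpha\sup_Q|f_j|,\qquad \delta_Q=r_j^\alpha\fint_Q\delta_j .
\]
If $R\in\mathcal Q$ and $j_R\ge j_0+N$, let $\widehat R\in\cD_{j_R-N}$ be the cube containing $R$. We claim that there are $c_0$, \emph{independent of $N$}, and $c_N$ such that
\begin{align}
\sum_{\widehat R=Q}a_R|R|&\le c_0\,4^{-N\alpha}(a_Q+\delta_Q)\,|Q|,\label{eq:A}\\
a_R&\le c_0\,4^{N(n-\alpha)}\Big(\frac{a_Q}N+\delta_Q\Big)+c_N\inf_QMH\qquad\text{if }\widehat R=Q.\label{eq:B}
\end{align}
Let $Q\in\cD_j$, $x\in Q$, $\widehat R=Q$ and $y\in R$. Since $f_{j+N}=\psi_{j+N}*f_i$,
\begin{equation}\label{eq:mean}
|f_{j+N}(y)|\le\fint_{B(y,r_{j+N})}|f_i| .
\end{equation}
In particular $|R|\sup_R|f_{j+N}|\le c\int_{B(x_R,2r_{j+N})}|f_i|$. As $R$ varies, these balls have bounded overlap and lie in $B(x,2r_j/3)$. We sum over $R$, use the second inequality in \eqref{eq:flat} and average over $x\in Q$. This gives \eqref{eq:A}.

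For \eqref{eq:B}, note that $Q\subset B(y,r_j/2)\subset B(x,2r_j/3)$. Lemma \ref{lem:conc} for $f_i$ with $r=r_j$, together with \eqref{eq:flat} and the hypothesis on $H$, gives
\[
\int_{B(y,r_{j+N})}|f_i|\le c\,r_j^n\Big(\frac{|f_j(x)|}N+\delta_j(x)\Big)+c_N\,r_j^{n-\alpha}\inf_QMH .
\]
We insert this in \eqref{eq:mean}, multiply by $r_{j+N}^\alpha$ and average over $x\in Q$ to obtain \eqref{eq:B}.

\emph{Step 3: choice of the parameters.} Put $\lambda=4^{N\alpha}/(4c_0)$ and $\theta(t)=c_0\,4^{N(n-\alpha)}\lambda^{1-t}/N$. At the critical exponent the powers of $4^N$ cancel:
\[
\theta(n/\alpha)=c_0(4c_0)^{n/\alpha-1}/N .
\]
Fix $N$ so large that $\lambda\ge2$ and $\theta(n/\alpha)\le\frac18$. Then fix $t\in(1,n/\alpha)$ with $\theta(t)\le\frac14$. From now on constants may depend on $N$.

\emph{Step 4: summation.} Define $w_Q=(\fint_Qh^t)^{1/t}$ in the first $N$ generations of $\mathcal Q$, and then recursively
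\[
w_R=\max\Big\{w_{\widehat R},\Big(\fint_Rh^t\Big)^{1/t}\Big\}.
\]
Then $\fint_Qh\le w_Q\le\inf_QM_th$ and $r_Q^\alpha w_Q\le c\,[h]_t$. So the left-hand side of \eqref{eq:core} is bounded by the finite sum
\[
S=\sum_{Q\in\mathcal Q}a_Qw_Q|Q| .
\]
Since $\sum_{Q\in\cD_j}|Q|\sup_Q|f_j|\le c\,|\mu|(\R^n)$, the first $N$ generations contribute at most $c\,|\mu|(\R^n)[h]_t$ to $S$. Call a later cube $R$ a \emph{jump} if $w_R>\lambda w_{\widehat R}$. By \eqref{eq:A},
\[
\sum_{\widehat R=Q,\ R\text{ no jump}}a_Rw_R|R|\le\tfrac14(a_Q+\delta_Q)\,w_Q|Q| .
\]
For a jump we have $w_R^t=\fint_Rh^t$. If $w_Q=0$, no $R$ with $\widehat R=Q$ is a jump. Otherwise
\[
\sum_{\widehat R=Q,\ R\text{ jump}}w_R|R|\le(\lambda w_Q)^{1-t}\int_Qh^t\le\lambda^{1-t}w_Q|Q| .
\]
With \eqref{eq:B} and $\theta(t)\le\frac14$ this yields
\[
\sum_{\widehat R=Q,\ R\text{ jump}}a_Rw_R|R|\le\tfrac14(a_Q+N\delta_Q)\,w_Q|Q|+c\sum_{\widehat R=Q,\ R\text{ jump}}w_R\int_RMH .
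\]
Summing over $Q$, we arrive at
\[
S\le c\,|\mu|(\R^n)[h]_t+\tfrac12S+c\sum_{Q\in\mathcal Q}\delta_Qw_Q|Q|+c\int_\Sigma MH\sum_{R\text{ jump}}w_R1_R .
\]
The third term is at most $c\,[h]_t\,|\mu|(\R^n)$ by \eqref{eq:tele}. For the last term, fix $x$ and consider the cubes containing $x$ whose generations lie in one residue class modulo $N$. Along them $w_R$ is non-decreasing, at least doubles at each jump, and never exceeds $M_th(x)$. Hence $\sum_{R\text{ jump}}w_R1_R\le2N\,M_th$. Absorbing $\frac12S$ finishes the proof.
\end{proof}

\begin{corollary}[Strong Bourgain--Brezis estimates]\label{cor:BB}
Let $p=\frac n{n-\alpha}$ and $1\le q\le\infty$. Every finite $W$-valued measure $\mu$ satisfies
\begin{equation}\label{eq:TL}
\Big\|\sum_{j\in\Z}r_j^\alpha|\phi_j*\mu|\Big\|_{L^{p,q}(\R^n)}\le c\,\Big(|\mu|(\R^n)+\Big\|\sup_{j\in\Z}r_j^{\alpha+\ell}|\phi_j*\LL\mu|\Big\|_{L^{p,q}(\R^n)}\Big),
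\end{equation}
and \eqref{eq:BB} holds for all $f\in C_c^\infty(\R^n,W)$.
\end{corollary}
\begin{proof}
In \eqref{eq:core} take for $H$ the supremum in \eqref{eq:TL}, let $\Sigma$ exhaust $\R^n$, and let $j_0\to-\infty$. Since $t<p'=n/\alpha$, \eqref{eq:TL} follows from \eqref{eq:morrey} by duality.

Now let $\mu=f\,\mathrm dx$ and $G=I_{\alpha+\ell}\LL f$. The kernel $\vartheta=(-\Delta)^{(\alpha+\ell)/2}\phi$ is bounded by $c(1+|x|)^{-n-\alpha-\ell}$, so $r_j^{\alpha+\ell}|\phi_j*\LL f|=|\vartheta_j*G|\le c\,MG$. Choose $\omega\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_j\omega(r_j\xi)=1$ for $\xi\ne0$, supported so close to the origin that $\widehat\phi\ne0$ there. The Schwartz function $\Theta$ with $\widehat\Theta=|\xi|^{-\alpha}\omega/\widehat\phi$ satisfies $I_\alpha f=\sum_jr_j^\alpha\Theta_j*\phi_j*f$. Thus $\int|I_\alpha f|\,h\le c\int\sum_jr_j^\alpha|\phi_j*f|\,Mh$ for $h\ge0$, and \eqref{eq:BB} follows from \eqref{eq:TL}.
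\end{proof}

\section{Main results}
Let $\Omega\subset\R^n$ be a bounded domain, $\alpha\in\{1,\dots,k\}$, $1<p<\infty$ and $1\le q\le\infty$. Write $\Div^\alpha G=\sum_{|\beta|=\alpha}\partial^\beta G_\beta$. We measure the incompatibility by
\begin{equation}\label{eq:Y}
\norm f_{Y^\alpha_{p,q}}=\inf\Big\{\big\|\,|G|+d^\alpha|g|\,\big\|_{L^{p,q}(\Omega)}+|\mu|(\Omega)\ :\ f=\Div^\alpha G+g+\mu\ \text{ in }\mathscr D'(\Omega,W)\Big\}.
\end{equation}
Here $G$ and $g$ are functions and $\mu$ is a measure. We require $\mu=0$ unless $\alpha<n$ and $p=\frac n{n-\alpha}$. Every $f\in W^{-1,p}(\Omega)$ has the form $\Div G+g$ with $\norm G_{L^p}+\norm g_{L^p}\le c\norm f_{W^{-1,p}}$. Hence
\begin{equation}\label{eq:Ycomp}
\norm f_{Y^1_{p,p}}\le c\,\norm f_{W^{-1,p}(\Omega)},\qquad\text{and}\qquad\norm f_{Y^\alpha_{n/(n-\alpha),q}}\le|f|(\Omega)\quad\text{if }\alpha<n .
\end{equation}

For $\Lambda\ge2$, let $\cW$ be the family of maximal cubes $Q\in\bigcup_j\cD_j$ such that $d\ge\Lambda r_Q$ on $Q$. These Whitney cubes partition $\Omega$, and $d\le(4\Lambda+1)r_Q$ on $Q$. The balls $Q^*=B(x_Q,\Lambda r_Q/2)$ satisfy $\Lambda r_Q/2\le d\le5\Lambda r_Q$ on $Q^*$ and have bounded overlap. Two cubes of $\cW$ are \emph{neighbors} if their closures meet. The generations of neighbors differ by at most one.

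\begin{theorem}\label{thm:main}
Let $\Omega$ be a John domain and let $\B$ be reduced $\C$-elliptic. Then, with $K=K_{\A,\B}$, there is a constant $c$ such that all $P\in\mathscr D'(\Omega,V)$ satisfy
\begin{equation}\label{eq:main}
\inf_{T\in K}\norm{\D^{k-\alpha}(P-T)}_{L^{p,q}(\Omega)}\le c\,\Big(\norm{\D^{k-\alpha}\A P}_{L^{p,q}(\Omega)}+\norm{\B P}_{Y^\alpha_{p,q}}\Big).
\end{equation}
\end{theorem}
\begin{proof}
Put $\sigma=k-\alpha$ and split $P=u+P^\perp$ according to $V=V_0\oplus V_0^\perp$. The part $P^\perp$ is a fixed linear image of $\A P$. So $|\D^\sigma P^\perp|\le c|\D^\sigma\A P|$, and $\B P^\perp=\Div^\alpha G^\perp$ with $|G^\perp|\le c|\D^\sigma\A P|$. It therefore suffices to treat $u$, and we may assume $V_0\ne\{0\}$. Fix a decomposition
\[
\B u=\Div^\alpha G+g+\mu,\qquad F:=|G|+d^\alpha|g|,\qquad\mathcal E:=\norm F_{L^{p,q}(\Omega)}+|\mu|(\Omega)<\infty,
\]
and extend $F$ by zero. We have to find $T\in K$ with $\norm{\D^\sigma(u-T)}_{L^{p,q}(\Omega)}\le c\,\mathcal E$. Let $m$, $\mathbb S_\beta$ and $\LL$ be given by Lemma \ref{lem:alg}.

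\emph{Step 1: a representation formula.} Choose $\eta\in C_c^\infty(\R^n)$ with $\widehat\eta\,\widehat\phi=1+O(|\xi|^m)$ at the origin, and put $\Phi=\eta*\phi$. Then
\[
\Phi_{j+1}-\Phi_j=\omega_j*\phi_{j+1},\qquad\omega:=\eta_1-\eta*\psi .
\]
Since $\widehat\omega=O(|\xi|^m)$, the moments of $\omega$ of order less than $m$ vanish. Hence $\omega=\sum_{|\beta|=m}\partial^\beta\theta^\beta$ with $\theta^\beta\in C_c^\infty(\R^n)$. We move $\partial^\beta$ onto $u$, replace $\partial^\beta u$ by $\mathbb S_\beta\B u$, and move the operator $\D^\sigma\mathbb S_\beta$ of order $m-\alpha$ back onto $\theta^\beta_j$. This gives
\begin{equation}\label{eq:rep}
\D^\sigma(\Phi_{j+1}-\Phi_j)*u=r_j^\alpha\,\Theta_j*\phi_{j+1}*\B u
\end{equation}
with a fixed smooth matrix-valued kernel $\Theta$. Take $\varrho\ge2$ such that $\phi$, $\eta$ and all $\theta^\beta$, hence also $\Theta$, are supported in $B_\varrho$. We use the Whitney cubes with $\Lambda=40\varrho$ and set
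\[
Q'=B(x_Q,2\varrho r_Q),\qquad b_Q=r_Q^{\alpha-n}|\mu|(Q^*)+\fint_{Q^*}F .
\]
If $\vartheta\in C_c^\infty(B_{2\varrho})$ and $j\ge j_Q-1$, a convolution with $\vartheta_j$ evaluated in $Q'$ involves only the ball $Q^*$, on which $r_j\le d$. Putting the derivatives on the kernel, we find on $Q'$
\begin{align}
r_j^\alpha\,|\vartheta_j*(\Div^\alpha G+g)|&\le c_\vartheta\,MF&&\text{for }j\ge j_Q,\label{eq:small}\\
r_j^\alpha\,|\vartheta_j*\B u|&\le c_\vartheta\,b_Q&&\text{for }|j-j_Q|\le1.\label{eq:top}
\end{align}

\emph{Step 2: the small scales.} Let $u_Q=\Phi_{j_Q}*u$. We claim that $\D^\sigma u$ is a function and that
\begin{equation}\label{eq:step2}
\Big\|\sum_{Q\in\cW}1_Q\,\D^\sigma(u-u_Q)\Big\|_{L^{p,q}(\Omega)}\le c\,\mathcal E .
\end{equation}
By \eqref{eq:rep}, in $\mathscr D'(Q')$ we have
\[
\D^\sigma(u-u_Q)=\sum_{j\ge j_Q}r_j^\alpha\,\Theta_j*\phi_{j+1}*(\Div^\alpha G+g+\mu).
\]
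The series for $g$ and $\mu$ converge absolutely in $L^1(Q')$. The one for $g$ is bounded by $c\sum_{j\ge j_Q}r_j^\alpha M(g1_{Q^*})\le c\,MF$.

The series for $G$ equals $\sum_{j\ge j_Q}\Xi_j*(G1_{Q^*})$, where $\Xi\in C_c^\infty$ has mean zero. By Mikhlin's theorem it converges in $L^r$ for $G\in L^r$, $1<r<\infty$, with a bound independent of $Q$. In particular $\D^\sigma u\in L^1_{\rm loc}(\Omega)$. By the bounded overlap of the balls $Q^*$, the linear operator $G\mapsto\sum_Q1_Q\sum_{j\ge j_Q}\Xi_j*(G1_{Q^*})$ is bounded on every $L^r(\Omega)$, and hence on $L^{p,q}(\Omega)$.

It remains to consider $\mu\ne0$, so that $p'=n/\alpha$. On $Q$ the series for $\mu$ is bounded by
\[
U:=\sum_{j\ge j_Q}r_j^\alpha\,|\Theta_j|*|\phi_{j+1}*\mu| .
\]
Let $\Sigma_Q$ be the union of the cubes of $\cD_{j_Q}$ within distance $\varrho r_Q$ of $Q$. Its $r_Q$-neighborhood lies in $Q'$. For $h\ge0$, Fubini's theorem gives
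\[
\int_QU\,h\le c\int_{\Sigma_Q}\sum_{j\ge j_Q}r_j^\alpha\,|\phi_j*\mu|\,Mh .
\]
From $\LL\B u=0$ we get $\LL\mu=-\LL(\Div^\alpha G+g)$. So \eqref{eq:small}, applied to the derivatives of $\phi$ of order $\ell$, shows that $r_j^{\alpha+\ell}|\phi_j*\LL\mu|\le c\,MF$ on $Q'$ for $j\ge j_Q$. None of these convolutions changes if we restrict $\mu$ to $Q^*$. Proposition \ref{prop:core} therefore yields
\[
\int_QU\,h\le c\,\Big(|\mu|(Q^*)\,[Mh]_t+\int_{Q^*}MMF\cdot M_tMh\Big).
\]
We sum over $Q$ and use \eqref{eq:morrey} and $t<p'$ to obtain $\int_\Omega Uh\le c\,\mathcal E\norm h_{L^{p',q'}}$. This proves \eqref{eq:step2}.

\emph{Step 3: the large scales.} For $|\beta|=m$ we have $\partial^\beta u_Q=\mathbb S_\beta(\Phi_{j_Q}*\B u)$. By \eqref{eq:top}, $|\D^mu_Q|\le c\,r_Q^{\sigma-m}b_Q$ on $Q'$. The Taylor polynomial $\pi_Q$ of $u_Q$ at $x_Q$ of degree $m-1$ is $V_0$-valued and satisfies
\begin{equation}\label{eq:taylor}
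|\D^i(u_Q-\pi_Q)|\le c\,r_Q^{\sigma-i}\,b_Q\quad\text{on }Q',\qquad0\le i\le m .
\end{equation}
If $Q$ and $R$ are neighbors, then $Q\subset R'$, and $|\D^\sigma(u_Q-u_R)|\le c\,b_Q$ on $Q$ by \eqref{eq:rep} and \eqref{eq:top}. Hence
\begin{equation}\label{eq:neigh}
|\D^\sigma(\pi_Q-\pi_R)|\le c\,(b_Q+b_R)\quad\text{on }Q .
\end{equation}
As the degrees are bounded, \eqref{eq:neigh} persists on $\kappa Q:=B(x_Q,\kappa r_Q)$, with a constant depending on $\kappa$.

Let $Q_0\in\cW$ contain the John center $x_0$. Given $Q\in\cW$, take a John curve $\gamma$ from $x_Q$ to $x_0$. Among the cubes whose closures meet $\gamma$ there is a chain of distinct cubes from $Q$ to $Q_0$ in which consecutive cubes are neighbors. If $\gamma(\tau)\in\overline R$, then
\[
|x_Q-\gamma(\tau)|\le J\,d(\gamma(\tau))\le5\Lambda J\,r_R,\qquad \Lambda r_Q\le d(x_Q)\le5\Lambda(1+J)\,r_R .
\]
So $Q\subset\kappa R$ for all $R$ in the chain, with $\kappa=\kappa(J,\Lambda)$. Adding up \eqref{eq:neigh} along the chain and using \eqref{eq:taylor}, we get
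\[
|\D^\sigma(u_Q-\pi_{Q_0})|\le c\,Z\quad\text{on }Q,\qquad Z:=\sum_{R\in\cW}b_R1_{\kappa R}.
\]
For $h\ge0$ we have $\fint_{R^*}F\cdot\int_{\kappa R}h\le c\int_RMF\cdot Mh$. If $\mu\ne0$, also $r_R^{\alpha-n}\int_{\kappa R}h\le c\,[h]_1\le c\norm h_{L^{p',q'}}$. Summation over $R$ and duality give $\norm Z_{L^{p,q}}\le c\,\mathcal E$. Together with \eqref{eq:step2},
\[
\norm{\D^\sigma(u-\pi_{Q_0})}_{L^{p,q}(\Omega)}\le c\,\mathcal E .
\]

\emph{Step 4: the kernel.} By \eqref{eq:top} and \eqref{eq:taylor}, the polynomial $\B\pi_{Q_0}=\B(\pi_{Q_0}-u_{Q_0})+\Phi_{j_{Q_0}}*\B u$ is bounded by $c\,\mathcal E$ on $Q_0$. On the finite-dimensional space of $V_0$-valued polynomials of degree less than $m$, the operator $\B$ has the kernel $K$. So there is $T\in K$ with $\norm{\D^\sigma(\pi_{Q_0}-T)}_{L^\infty(\Omega)}\le c\,\mathcal E$, which completes the proof.
\end{proof}

We turn to the converse. The idea is that a weighted Poincar\'e inequality forces balls in the graph of Whitney cubes to grow exponentially in volume, while cubes of bounded size allow only polynomial growth.

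\begin{lemma}\label{lem:john}
Let $\Omega$ be a bounded domain, $v\in V\setminus\{0\}$, and $K$ a finite-dimensional space of $V$-valued polynomials. If
\begin{equation}\label{eq:wP}
\inf_{T\in K}\norm{fv-T}_{L^{p,q}(\Omega)}\le c\,\norm{d^k\D^kf}_{L^{p,q}(\Omega)}\qquad\text{for all }f\in C_c^\infty(\Omega),
\end{equation}
then $\Omega$ is a John domain.
\end{lemma}
\begin{proof}
A non-zero polynomial vanishes only on a null set. By compactness of the unit sphere of $K$, it follows that $\norm T_{L^\infty(\Omega)}\le c\norm T_{L^{p,q}(\Omega\setminus E)}$ for all $T\in K$ and all measurable $E$ with $|E|\le|\Omega|/2$. If $f$ vanishes outside such a set, we obtain $\norm T_{L^\infty(\Omega)}\le c\norm{fv-T}_{L^{p,q}(\Omega)}$. So for these $f$, \eqref{eq:wP} improves to
\begin{equation}\label{eq:wP2}
\norm f_{L^{p,q}(\Omega)}\le c\,\norm{d^k\D^kf}_{L^{p,q}(\Omega)} .
\end{equation}

Take the Whitney cubes with $\Lambda=2$ and a smooth partition of unity $(\chi_R)_{R\in\cW}$ such that the support of $\chi_R$ meets only neighbors of $R$ and $|\D^k\chi_R|\le c\,r_R^{-k}$. Fix $Q\in\cW$. Let $\rho(R)$ be the least number of steps between neighbors leading from $Q$ to $R$, and let $E_i$ be the union of the cubes with $\rho(R)\le i$. For integers $i\ge0$ and $s\ge1$ put
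\[
f=\sum_{R\in\cW}\min\Big\{1,\frac{(i+s+1-\rho(R))_+}s\Big\}\,\chi_R\ \in C_c^\infty(\Omega).
\]
Then $f=1$ on $E_i$ and $f=0$ outside $E_{i+s+1}$. The coefficients of neighbors differ by at most $1/s$, so $d^k|\D^kf|\le c/s$. If $|E_{i+s+1}|\le|\Omega|/2$, then \eqref{eq:wP2} gives $|E_i|^{1/p}\le(c/s)|E_{i+s+1}|^{1/p}$. We fix $s$, independently of $Q$ and $i$, so that
\begin{equation}\label{eq:double}
|E_{i+s+1}|\ge2|E_i|\qquad\text{whenever}\qquad|E_{i+s+1}|\le|\Omega|/2 .
\end{equation}
On the other hand, if no cube in $E_i$ is larger than $Q$, then $E_i\subset B(x_Q,(i+1)r_Q)$, and so $|E_i|\le c_n(i+1)^n|Q|$. Choose $l$ such that $i_0=l(s+1)$ satisfies $c_n(i_0+1)^n<2^l$.

Suppose that no cube in $E_{i_0}$ is larger than $Q$. Then $|E_{i_0}|<2^l|Q|$. By $l$ applications of \eqref{eq:double}, this is possible only if $|E_{i_0}|>|\Omega|/2$, so that $|Q|>2^{-l-1}|\Omega|$. Only finitely many cubes are that large; we call them terminal. Every other cube is thus joined to a strictly larger cube in at most $i_0$ steps.

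Let $x\in Q^0\in\cW$. Iterating, we find cubes $Q^0,Q^1,\dots,Q^\nu$ with $r_{Q^{i+1}}\ge4r_{Q^i}$ and $Q^\nu$ terminal. Join $x$ to $x_{Q^0}$, and join $x_{Q^i}$ to $x_{Q^{i+1}}$ by a polygon through the centers and contact points of the connecting chain. The sizes of the cubes in this chain differ from that of $Q^i$ by a factor of at most $4^{i_0}$. So the polygon has length at most $c\,r_{Q^i}$, and $d\ge r_{Q^i}/c$ on it. Since the $r_{Q^i}$ grow geometrically, the whole curve up to $x_{Q^{i+1}}$ has length at most $c\,r_{Q^i}$. Finally, we join the finitely many terminal cubes to one point $x_0$ by fixed arcs in $\Omega$. The resulting curves satisfy the John condition with a constant independent of $x$.
\end{proof}

\begin{remark}
For $k=1$, Lemma \ref{lem:john} shows that the inequality $\inf_{a\in\R}\norm{f-a}_{L^p}\le c\norm{d\,\nabla f}_{L^p}$ forces a bounded domain to be John. This was proved in \cite[Thm.~2.1]{JKK} under the separation property.
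\end{remark}

\begin{theorem}\label{thm:nec}
Let $\Omega$ be a bounded domain, and suppose that \eqref{eq:main} holds with some finite-dimensional space $K$ of polynomials. Then $\B$ is reduced $\C$-elliptic. If $\alpha=k$ and $\A$ is not injective, then $\Omega$ is a John domain.
\end{theorem}
\begin{proof}
Suppose that $\B[\xi]v=0$ for non-zero $\xi\in\C^n$ and $v\in V_0+\mathrm iV_0$. The right-hand side of \eqref{eq:main} vanishes for the real and imaginary parts of $e^{\xi\cdot x}v$. Both are then polynomials, which is absurd.

For the second claim, take $v\in V_0\setminus\{0\}$ and $P=fv$ with $f\in C_c^\infty(\Omega)$. Then $\A P=0$, and the choice $g=\B P$ in \eqref{eq:Y} shows that $\norm{\B P}_{Y^k_{p,q}}\le c\norm{d^k\D^kf}_{L^{p,q}(\Omega)}$. So Lemma \ref{lem:john} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:domains} and \ref{thm:limit}]
Theorem \ref{thm:limit} and the implication (a)$\Rightarrow$(b) follow from Theorem \ref{thm:main} with $k=\alpha=1$, Observation \ref{obs:3d} and \eqref{eq:Ycomp}. The implication (b)$\Rightarrow$(c) is trivial.

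Assume (c). Since $p'>3$, Hardy's inequality $\norm{\varphi/d}_{L^{p'}}\le c\norm{\nabla\varphi}_{L^{p'}}$ holds for all $\varphi\in W_0^{1,p'}(\Omega)$, on every bounded domain $\Omega\subset\R^3$ (see \cite{Haj} or \cite[Lemma 4.1]{JKK}). By duality, $\norm{\nabla f}_{W^{-1,p}}\le c\norm{d\,\nabla f}_{L^p}$ for $f\in C_c^\infty(\Omega)$. For $P=f\,\id$ we have $\dev\sym P=0$ and $\dev\Curl P=-\Anti(\nabla f)$. Thus \eqref{eq:LN} implies \eqref{eq:wP} with $k=1$, and (a) follows. The example for $p\ge\frac32$ is given in the Appendix.
\end{proof}

A tangential condition on any open part of the boundary removes the kernel. For $P,\Curl P\in L^1(\Omega)$, we say that $P\times\nu=0$ on $\Gamma$ if $\int_\Omega\langle\Curl P,\varphi\rangle=\int_\Omega\langle P,\Curl\varphi\rangle$ for all $\varphi\in C_c^\infty(\R^3,\R^{3\times3})$ which vanish near $\partial\Omega\setminus\Gamma$.

\begin{corollary}\label{cor:bc}
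Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\Gamma\subset\partial\Omega$ relatively open and non-empty, and $1\le q\le\infty$. If $P,\Curl P\in L^1(\Omega)$ and $P\times\nu=0$ on $\Gamma$, then
\begin{align*}
\norm P_{L^{3/2,q}(\Omega)}&\le c\,\big(\norm{\dev\sym P}_{L^{3/2,q}(\Omega)}+\norm{\dev\Curl P}_{L^1(\Omega)}\big),\\
\norm P_{L^{3/2,q}(\Omega)}&\le c\,\big(\norm{\sym P}_{L^{3/2,q}(\Omega)}+\norm{\dev\sym\Curl P}_{L^1(\Omega)}\big).
\end{align*}
\end{corollary}
\begin{proof}
Take a ball $B$ centered on $\Gamma$ with $B\cap\partial\Omega\subset\Gamma$. As the union of two intersecting John domains, $\Omega\cup B$ is John. By the boundary condition, extending $P$ by zero to $\Omega\cup B$ commutes with $\Curl$. Theorem \ref{thm:limit} provides an element $T$ of the kernel for which $\norm{P-T}_{L^{3/2,q}(\Omega\cup B)}$ is bounded by the right-hand side. Since $P=0$ on $B\setminus\Omega$, the same bound holds for $\norm T_{L^{3/2,q}(B\setminus\Omega)}$. The set $B\setminus\Omega$ has positive measure, so this quantity controls every norm on the kernel.
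\end{proof}

On the whole space, $\C$-ellipticity can be weakened and $\alpha$ need not be an integer.

\begin{corollary}\label{cor:whole}
Let $\B$ be reduced elliptic and reduced cancelling. Let $0<\alpha<n$, $p=\frac n{n-\alpha}$ and $1\le q\le\infty$. Then all $P\in C_c^\infty(\R^n,V)$ satisfy
\[
\norm{(-\Delta)^{\frac{k-\alpha}2}P}_{L^{p,q}(\R^n)}\le c\,\Big(\norm{(-\Delta)^{\frac{k-\alpha}2}\A P}_{L^{p,q}(\R^n)}+\norm{\B P}_{L^1(\R^n)}\Big).
\]
\end{corollary}
\begin{proof}
Split $P=u+P^\perp$ as before and take $\LL$ from Lemma \ref{lem:alg}(b). By Mikhlin's theorem, the $L^{p,q}$-norms of $I_\alpha\B P^\perp$ and of $I_{\alpha+\ell}\LL\B P=I_{\alpha+\ell}\LL\B P^\perp$ are bounded by the first term on the right. So \eqref{eq:BB} controls $I_\alpha\B P$, and hence $I_\alpha\B u$. By reduced ellipticity and Mikhlin's theorem again, $\norm{(-\Delta)^{(k-\alpha)/2}u}_{L^{p,q}}\le c\norm{I_\alpha\B u}_{L^{p,q}}$.
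\end{proof}

\begin{remark}
For $\alpha=1$ and $q=p$, Corollary \ref{cor:whole} is \cite[Thm.~3.1]{GLVS}, where both hypotheses are shown to be necessary in that case. Exponents $\alpha>1$ arise for Kr\"oner's operator $\inc P=\Curl([\Curl P]^T)$ in $\R^3$. Since $\inc(\zeta\,\id)=\Delta\zeta\,\id-\D^2\zeta$, the pair $(\dev,\inc)$ is reduced $\C$-elliptic. On John domains, Theorem \ref{thm:main} with $k=\alpha=2$ gives
\[
\inf_{\zeta\text{ affine}}\norm{P-\zeta\,\id}_{L^{3,q}(\Omega)}\le c\,\big(\norm{\dev P}_{L^{3,q}(\Omega)}+|\inc P|(\Omega)\big),\qquad1\le q\le\infty .
\]
\end{remark}

\begin{remark}
Two points remain open. For a single exponent $p\ge\frac32$, the class of domains supporting \eqref{eq:LN} is strictly larger than the class of John domains, and we do not describe it. The same holds for \eqref{eq:lim1} with $q=\frac32$; it is the weighted term $g$ in \eqref{eq:Y} that makes Theorem \ref{thm:nec} valid for all exponents. Secondly, for operators of higher order we have shown the necessity of the John condition only when $\alpha=k$.
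\end{remark}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{ADM} G. Acosta, R. G. Dur\'an, M. A. Muschietti, Solutions of the divergence operator on John domains, Adv. Math. 206 (2006), 373--401.
\bibitem{Ars1} D. Ars\'enio, The trace-free Beurling--Ahlfors transform and the Bourgain--Brezis problem for Hodge systems, arXiv:2608.04237.
\bibitem{Ars2} D. Ars\'enio, Bourgain--Brezis selection maps for Hodge systems in Besov and Triebel--Lizorkin spaces, arXiv:2609.33876.
\bibitem{ASW} R. Ayoush, D. Stolyarov, M. Wojciechowski, Sobolev martingales, Rev. Mat. Iberoam. 37 (2021), 1225--1246.
\bibitem{BNPS} S. Bauer, P. Neff, D. Pauly, G. Starke, Dev-Div- and DevSym-DevCurl-inequalities for incompatible square tensor fields with mixed boundary conditions, ESAIM Control Optim. Calc. Var. 22 (2016), 112--133.
\bibitem{BS} C. Bennett, R. Sharpley, Interpolation of Operators, Academic Press, 1988.
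\bibitem{BB} J. Bourgain, H. Brezis, New estimates for elliptic equations and Hodge type systems, J. Eur. Math. Soc. 9 (2007), 277--315.
\bibitem{BRWY} P. Bousquet, E. Russ, Y. Wang, P.-L. Yung, Approximation in higher-order Sobolev spaces and Hodge systems, J. Funct. Anal. 276 (2019), 1430--1478.
\bibitem{CG} S. Conti, A. Garroni, Sharp rigidity estimates for incompatible fields as a consequence of the Bourgain Brezis div-curl result, C. R. Math. 359 (2021), 155--160.
\bibitem{DDSWY} X. Dai, W. Deng, Y. Shi, T. Wu, Y. Yang, Bounded representatives in critical Sobolev--Hodge spaces, arXiv:2608.07845.
\bibitem{DG} L. Diening, F. Gmeineder, Sharp trace and Korn inequalities for differential operators, arXiv:2105.09570.
\bibitem{DRS} L. Diening, M. R\r u\v zi\v cka, K. Schumacher, A decomposition technique for John domains, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.
\bibitem{GLP} A. Garroni, G. Leoni, M. Ponsiglione, Gradient theory for plasticity via homogenization of discrete dislocations, J. Eur. Math. Soc. 12 (2010), 1231--1266.
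\bibitem{GLN1} F. Gmeineder, P. Lewintan, P. Neff, Optimal incompatible Korn--Maxwell--Sobolev inequalities in all dimensions, Calc. Var. Partial Differential Equations 62 (2023), arXiv:2206.10373.
\bibitem{GLN2} F. Gmeineder, P. Lewintan, P. Neff, Korn--Maxwell--Sobolev inequalities for general incompatibilities, Math. Models Methods Appl. Sci. 34 (2024), arXiv:2212.13227.
\bibitem{GLVS} F. Gmeineder, P. Lewintan, J. Van Schaftingen, Limiting Korn--Maxwell--Sobolev inequalities for general incompatibilities, arXiv:2405.10349.
\bibitem{GR} F. Gmeineder, B. Rai\c t\u a, Embeddings for $\mathbb A$-weakly differentiable functions on domains, J. Funct. Anal. 277 (2019), 108278.
\bibitem{GS} F. Gmeineder, D. Spector, On Korn--Maxwell--Sobolev inequalities, J. Math. Anal. Appl. 502 (2021), 125226.
\bibitem{Haj} P. Haj{\l}asz, Pointwise Hardy inequalities, Proc. Amer. Math. Soc. 127 (1999), 417--423.
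\bibitem{HS} F. Hernandez, D. Spector, Fractional integration and optimal estimates for elliptic systems, arXiv:2008.05639.
\bibitem{Jan} S. Janson, Characterizations of $H^1$ by singular integral transforms on martingales and $\R^n$, Math. Scand. 41 (1977), 140--152.
\bibitem{JK} R. Jiang, A. Kauranen, Korn's inequality and John domains, arXiv:1603.01047.
\bibitem{JKK} R. Jiang, A. Kauranen, P. Koskela, Solvability of the divergence equation implies John via Poincar\'e inequality, Nonlinear Anal. 101 (2014), 80--88, arXiv:1307.1340.
\bibitem{LMN} P. Lewintan, S. M\"uller, P. Neff, Korn inequalities for incompatible tensor fields in three space dimensions with conformally invariant dislocation energy, Calc. Var. Partial Differential Equations 60 (2021), arXiv:2011.10573.
\bibitem{LN1} P. Lewintan, P. Neff, Ne\v cas--Lions lemma revisited: An $L^p$-version of the generalized Korn inequality for incompatible tensor fields, arXiv:1912.08447.
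\bibitem{LN} P. Lewintan, P. Neff, $L^p$-trace-free generalized Korn inequalities for incompatible tensor fields in three space dimensions, Proc. Roy. Soc. Edinburgh Sect. A (2021), doi:10.1017/prm.2021.62, arXiv:2004.05981.
\bibitem{NPW} P. Neff, D. Pauly, K.-J. Witsch, Poincar\'e meets Korn via Maxwell: Extending Korn's first inequality to incompatible tensor fields, J. Differential Equations 258 (2015), 1267--1302.
\bibitem{Smith} K. T. Smith, Formulas to represent functions by their derivatives, Math. Ann. 188 (1970), 53--77.
\bibitem{Sto} D. Stolyarov, Hardy--Littlewood--Sobolev inequality for $p=1$, Sb. Math. 213 (2022), 844--889.
\bibitem{Sto2} D. Stolyarov, Anisotropic Bourgain--Brezis inequalities, arXiv:2608.21135.
\bibitem{VS} J. Van Schaftingen, Limiting Sobolev inequalities for vector fields and canceling linear differential operators, J. Eur. Math. Soc. 15 (2013), 877--921.
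\end{thebibliography}
}

\appendix
\section{Appendix}
\subsection{On the threshold $p=\frac32$}
We use the familiar device of removing a discrete set. For $i\ge1$, let $Z_i$ be a finite $4^{-i}$-dense subset of the sphere $\{|x|=1-2^{-i}\}$ in $\R^3$. Put $Z=\bigcup_iZ_i$ and $\Omega=B_1\setminus Z$. Given $x_0\in\Omega$ and a large $i$, a curve from a point with $|x|>1-2^{-i-1}$ to $x_0$ crosses the $i$-th sphere after a length of at least $2^{-i-1}$. At the crossing point $d\le4^{-i}$. So the domain $\Omega$ is not John.

Let $p\ge\frac32$ and $\varphi\in C_c^\infty(B_1)$. The support of $\varphi$ contains only finitely many points of $Z$, and points have zero $W^{1,p'}$-capacity because $p'\le3$. Hence $\varphi$ is a limit in $W^{1,p'}$ of uniformly bounded functions in $C_c^\infty(\Omega)$ which converge pointwise on $\Omega$. In particular $W_0^{1,p'}(\Omega)=W_0^{1,p'}(B_1)$. For $P\in L^p(\Omega)=L^p(B_1)$, the norms of $\dev\Curl P$ in $W^{-1,p}(\Omega)$ and in $W^{-1,p}(B_1)$ therefore agree, and \eqref{eq:LN} on $B_1$ gives \eqref{eq:LN} on $\Omega$. Likewise, if $P\in L^{3/2}(\Omega)$ and $\dev\Curl P$ is a finite measure in $\Omega$, the same approximation shows that $\dev\Curl P$ equals this measure in $B_1$. So \eqref{eq:lim1} with $q=\frac32$ holds on $\Omega$ for all $P\in L^{3/2}(\Omega)$.

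\end{document}
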